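\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}[thm]{Remark}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\proof}{\noindent{\it Proof.\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{On Positively Curved Steady Gradient Ricci Solitons Without $O(2)$-Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai proved that $3$-dimensional steady gradient Ricci solitons are $O(2)$-symmetric, and Chan, Lai and Lee conjectured that the same holds in all dimensions when the curvature operator is positive. We construct counterexamples in every dimension $n\geq 4$.
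\end{abstract}

\section{Introduction}

A complete Riemannian manifold $(M^n,g)$ is a steady gradient Ricci soliton if
\[\ric+\hess f=0\]
for some smooth function $f$. Following Lai \cite{L2}, we call it $O(2)$-symmetric if $O(2)$ acts effectively by isometries so that, away from the fixed set, $g$ is a warped product $h+a^2d\theta^2$ whose fibers are the orbits.

Steady solitons model slowly forming singularities of the Ricci flow. In dimension 2, the only non-flat one is Hamilton's cigar \cite{H1}. In dimension 3, Brendle \cite{B} showed that the only non-flat noncollapsed one is the Bryant soliton. Lai \cite{L1} constructed collapsed examples, the flying wings, and then proved that all non-flat $3$-dimensional steady gradient solitons are $O(2)$-symmetric \cite{L2}.

In higher dimensions, examples with positive curvature operator were found by Lai \cite{L1}, by Lavoyer and Peachey \cite{LP}, and by Chan, Lai and Lee \cite{CLL}. All of them are $O(2)$-symmetric. Fang \cite{F} recently showed that noncollapsed $4$-dimensional steady solitons with positive curvature operator even have $O(3)$-symmetry. The K\"ahler solitons of Cao \cite{Cao}, of Chan, Conlon and Lai \cite{CCL} and of Apostolov and Cifarelli \cite{AC} have symmetries of a different kind, but the curvature operator of a K\"ahler metric has a kernel when $n\geq4$. Appleton \cite{A} found non-K\"ahler steady solitons with unitary symmetry in even dimensions; we know of no result on the positivity of their curvature operator. Chan, Lai and Lee \cite[Section 1.1]{CLL} conjectured that, in any dimension, a steady gradient soliton with positive curvature operator is $O(2)$-symmetric. Our first theorem shows that this holds in no dimension above three. A vector field $V$ is called hypersurface orthogonal if $V^\flat\wedge dV^\flat\equiv0$.

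\begin{thm}\label{main1}
For every $n\geq4$ there are infinitely many pairwise non-homothetic complete steady gradient Ricci solitons on $\R^n$ with positive curvature operator on which no nonzero Killing field is hypersurface orthogonal. In particular, none of them is $O(2)$-symmetric. The identity component of the isometry group of each is a torus $T^2$.
\end{thm}

The isometry groups of these examples do contain subgroups isomorphic to $O(2)$, which act without a warped product structure. The weaker question, whether every positively curved steady soliton has a Killing field, is not settled here.

The obstruction to $O(2)$-symmetry can be seen at infinity, where the orbits converge to a flat torus that is not rectangular. Throughout the paper $m=n-2$, points of $\R^m$ are written $x=(x_0,\dots,x_{m-1})$, and
\[\cC=\{x\in\R^m:\ 2|x_0|\leq x_j\ \mbox{ for } 1\leq j\leq m-1\}.\]

\begin{thm}\label{main2}
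For every $n\geq4$ there is a sequence of complete $n$-dimensional steady gradient Ricci solitons with bounded nonnegative curvature operator and with effective isometric actions of $T^2=S^1\times S^1$ such that:
\begin{enumerate}
\item[(1)] on each of them the orbits have bounded diameter, and the asymptotic cones are convex cones in $\R^m$ which converge to $\cC$;
\item[(2)] on the $k$-th soliton, as the distance from the fixed sets of the two circles tends to infinity, the orbits converge to a flat torus in which the circles meet at an angle $\beta_k\neq\pi/2$, and $\beta_k\to\pi/2$.
\end{enumerate}
\end{thm}

As in \cite{L1}, the solitons are limits of Deruelle's expanding solitons \cite{D} over collapsing cones. The difficulty is that such limits tend to gain symmetry or to split off a line. To keep the torus visible in the limit, we need an upper bound for the curvature in terms of the size of the torus. We obtain it by a method taken from Cai \cite{Cai}. One multiplies a divergence identity by a function of the potential, integrates over sublevel sets, and uses the sign of the sectional curvature to control the interior terms. Cai uses a growing weight, for which his decay hypothesis makes the flux at infinity vanish, and obtains the rigidity of shrinking solitons. We use a decaying weight, for which the flux is the volume of the link of the cone.

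Two further ideas come from \cite{L2}: applying Perelman's curvature estimate on a local cover, and using the linear growth of the distance to the fixed set under the backward flow. The role of polyhedral cones whose faces move at equal speed is suggested by the work of Bourni, Langford and Tinaglia \cite{BLT} on mean curvature flow.

Section 2 contains the basic formulas and Section 3 the estimates for expanding solitons. Theorems \ref{main2} and \ref{main1} are proved in Sections 4 and 5.

\section{Basic Formulas}

We write $Rm$ for the curvature operator and $R$ for the scalar curvature. It is convenient to use $F=-f$, so that steady and expanding solitons satisfy
\[\hess F=\ric+\epsilon g\]
with $\epsilon=0$ and $\epsilon>0$ respectively. Then $\nabla R=-2\ric(\nabla F)$, and $R+|\nabla F|^2-2\epsilon F$ is constant \cite{H3}.

\begin{lem}\label{weight}
If $\epsilon=\frac12$ and $R+|\nabla F|^2=F>0$, then
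\[\dv\big(F^{-n/2}\nabla F\big)=R\,F^{-n/2}\Big(1+\frac{n}{2F}\Big).\]
\end{lem}

\proof For any function $\phi$,
\[\dv(\phi(F)\nabla F)=\phi(F)\,(R+\tfrac n2)+\phi'(F)\,(F-R).\]
The terms without $R$ cancel when $\phi(F)=F^{-n/2}$. \qed

Our manifolds will have the following structure, which we call {\em polar}. The manifold is complete with $Rm\geq0$, and $T^2$ acts isometrically with generators $X_\pm=\partial/\partial\theta_\pm$. The zero set $A_\pm$ of $X_\pm$ is empty or has codimension two, and $X_\pm$ rotates its normal planes at unit speed. The action is free outside $A=A_+\cup A_-$. There is a complete totally geodesic submanifold $P^m$, fixed by an involution which inverts $T^2$, that meets all orbits orthogonally. The quotient $N=M/T^2$ is a convex chamber of $P$, bounded by the walls $A_\pm\cap P$, and $P$ is obtained from $N$ by commuting reflections in these walls.

On $M\setminus A=\inte N\times T^2$ we then have
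\[g=h+G,\]
where $h$ is the metric of $N$ and $G$ is a family of flat metrics on $T^2$. We put
\[\rho=\dist(\cdot,A),\qquad J=\sqrt{\det G}.\]

\begin{lem}\label{polar}
On a polar manifold the following hold.
\begin{enumerate}
\item[(1)] $\rho$ is concave along geodesics of $N$.
\item[(2)] Along unit speed geodesics of $\inte N$, $S=\frac12G^{-1}G'$ satisfies $|S|\leq1/\rho$ in operator norm.
\item[(3)] $JR\leq JR_h-2\Delta_hJ$.
\item[(4)] Let $\gamma$ be a shortest segment from $A$ to $x\in\inte N$ that starts on $A_\pm$, and let $a=|X_\pm|(x)$. Then
\[\int_\gamma\ric(\gamma',\gamma')\geq\frac{1-a/\rho(x)}{2a}.\]
\end{enumerate}
\end{lem}

\proof Part (1) is \cite[Theorem 1.10]{CG}.

Along a geodesic of $\inte N$ the tangent planes of the orbits are parallel and are spanned by the Jacobi fields $X_\pm$. Hence $S$ is symmetric and $S'+S^2\leq0$. If the geodesic continues in $\inte N$ for a length $L$, then $S\geq-1/L$, since otherwise an eigenvalue would blow up. Taking $L=\rho$ in both directions gives (2).

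Let $K_T$ be the sectional curvature of the plane tangent to the orbit. Let $K_{\rm mix}$ be the sum of the sectional curvatures of the mixed coordinate planes in an adapted orthonormal frame. Then $R=R_h+2K_{\rm mix}+2K_T$. The trace of $\ric$ over the orbit is $K_{\rm mix}+2K_T$, and it also equals $-\Delta_hJ/J$. Since $K_T\geq0$, (3) follows.

For (4), write $\rho=\rho(x)$ and $b(\sigma)=|X_\pm|(\gamma(\sigma))$. Then $b'(0)=1$, and the Jacobi equation gives $b''\geq-\ric(\gamma',\gamma')\,b$. The geodesic $\gamma$ continues in $\inte N$ up to $\sigma=2\rho$, so $b'/b\geq-1/(2\rho-\sigma)$ and $b\leq2a$ on $[0,\rho]$. By (2), $b'(\rho)\leq a/\rho$. Integrating the differential inequality for $b$ gives (4). \qed

We also need three known estimates.

\begin{lem}\label{known}
\begin{enumerate}
\item[(1)] {\rm (Perelman \cite[Corollary 11.6(a)]{P})} Consider a Ricci flow on $[t_0,t_1]$, not necessarily complete, with $Rm\geq0$. Suppose that $B_{t_1}(x,r)$ is relatively compact and $\vol B_t(x,r)\geq\kappa r^n$ for all $t$. Then
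\[R(x,t_1)\leq C(n,\kappa)\big(r^{-2}+(t_1-t_0)^{-1}\big).\]
\item[(2)] {\rm (Chen \cite[Theorem 3.1]{Ch})} Consider a Ricci flow on $[0,t_1]$ whose balls $B_t(x,r)$ are relatively compact. Suppose that $|Rm|\leq r^{-2}$ on $B_0(x,r)$ at time $0$, and $|Rm|\leq K/t$ on $B_t(x,r)$. Then $|Rm|\leq C(n,K)r^{-2}$ on $B_t(x,r/2)$.
\item[(3)] {\rm (Petrunin \cite{Pe})} On a complete $m$-manifold with nonnegative sectional curvature, $\int_{B(p,r)}R\leq C(m)r^{m-2}$.
\end{enumerate}
\end{lem}

\section{Expanding Solitons Over Twisted Cones}

In this section $C$ and $c$ denote positive constants depending only on $n$, unless another dependence is indicated.

The inner unit normals of $\cC$ are $\nu_{\pm,j}=(\pm2e_0+e_j)/\sqrt5$ for $1\leq j\leq m-1$. Put
\[\mu_\pm(x)=\min_j\langle\nu_{\pm,j},x\rangle,\qquad \mu=\min(\mu_+,\mu_-),\qquad w=\sqrt5\,(e_1+\dots+e_{m-1}).\]
Thus $\mu=\dist(\cdot,\partial\cC)$ on $\cC$, and $\langle\nu_{\pm,j},w\rangle=1$. Let $W$ be the group generated by $x_0\mapsto-x_0$ and the permutations of $x_1,\dots,x_{m-1}$. It fixes only the line $\R w$ and permutes the normals transitively. The dual cone $\cC^*$ is spanned by the normals and contains $w$ in its interior.

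For small $\delta>0$ put $\eta=\delta^{1/4}$, and define on $\inte\cC$
\[\varphi_\pm(x)=\Big(\sum_j\langle\nu_{\pm,j},x\rangle^{-1/\eta}\Big)^{-\eta}.\]
These functions are smooth, concave and homogeneous of degree one. They satisfy
\begin{equation}\label{phi}
\varphi_\pm\leq\mu_\pm\leq m^\eta\varphi_\pm,\qquad |\partial^2\varphi_\pm|\leq\frac{C}{\eta\,\varphi_\pm},\qquad \partial\varphi_\pm=\sum_jc_j\nu_{\pm,j},
\end{equation}
where $c_j\geq0$ and $m^{-\eta}\leq\sum c_j\leq1$. The open convex cone $U=\{\varphi_+>\eta|x|,\ \varphi_->\eta|x|\}$ converges to $\cC$ as $\delta\to0$. On $\overline U$ put $\alpha_\pm=(\varphi_\pm^2-\eta^2|x|^2)^{1/2}$, and let
\[X=\{(x,y_+,y_-)\in\overline U\times\mathbb C\times\mathbb C:\ |y_\pm|=\delta\alpha_\pm(x)\}.\]
The torus rotates $y_\pm$. Complex conjugation and $W$ also act on $X$, where $x_0\mapsto-x_0$ exchanges $y_+$ and $y_-$. Let $r$ be the distance to the origin, so that $|x|\leq r\leq2|x|$ on $X$, and let $(Y,g_Y)$ be the link of $X$.

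Fix a $W$-invariant function $\chi\geq0$, smooth away from $0$ and homogeneous of degree two, with $\chi(w)>0$ and with support in $\inte\cC\cup\{0\}$. Put $\vartheta=d\theta_++d\theta_-$.

\begin{lem}\label{link}
There is a constant $C_0$ with the following property. For all small $\delta$ and $s>0$, and for $\lambda^2=1-2C_0s$, the metric
\[g_Y^s=\lambda^2\big(g_Y+s\delta^2r^{-2}\chi\,\vartheta^2\big)\]
is a smooth metric with $Rm>1$ on the compact simply connected manifold $Y$.
\end{lem}

\proof Away from $0$, $X$ is the common zero set of the smooth convex functions
\[H_\pm=\sqrt{|y_\pm|^2+\delta^2\eta^2|x|^2}-\delta\varphi_\pm(x).\]
On $X$, the $x$-component of $\nabla H_\pm$ is $-\delta(\partial\varphi_\pm+O(\eta))$. Since $\langle\nu_{+,j},\nu_{-,k}\rangle\leq-3/5$, it follows from (\ref{phi}) that $\nabla H_+$ and $\nabla H_-$ are independent and have negative inner product. So $Y$ is smooth, and the inverse of the Gram matrix of $\nabla H_\pm$ has nonnegative entries. By the Gauss equation, the curvature tensor of $X$ is a combination, with nonnegative coefficients, of Kulkarni--Nomizu products of the nonnegative forms $\hess H_\pm$. Hence $Rm(X)\geq0$, that is, $Rm(g_Y)\geq1$.

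The set where $y_+y_-\neq0$ is the product of a cell with $T^2$, and its complement in $Y$ has codimension two. Both circles are contractible in $Y$, so $Y$ is simply connected.

On the support of $\chi$ we have $g_Y=h_Y+G$, with $c\delta^2\leq G\leq C\delta^2$ and $|\nabla G|\leq C\delta^2$. The first two covariant derivatives of $r^{-2}\chi$ are bounded there, because $\delta^2/\eta$ is bounded. The components of the curvature tensor of $h_Y+G$ are sums of components of $Rm(h_Y)$, of terms linear in $\nabla^2G$ with constant coefficients, and of terms quadratic in $\nabla G$ with coefficients depending on $G$ and $G^{-1}$. Therefore adding $s\delta^2r^{-2}\chi\vartheta^2$ to $G$ changes both the metric and the curvature tensor by at most $Cs$ in the norm of $g_Y$. The new metric has $Rm\geq1-C_0s$, and rescaling by $\lambda^2$ finishes the proof. \qed

Let $g_0=dr^2+r^2g_Y^s$. Then $g_0=h_0+G_0$, where
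\begin{equation}\label{g0}
\begin{aligned}
h_0&=\lambda^2\big(|dx|^2+\delta^2d\alpha_+^2+\delta^2d\alpha_-^2\big)+(1-\lambda^2)\,dr^2,\\
G_0&=\lambda^2\delta^2\big(\alpha_+^2d\theta_+^2+\alpha_-^2d\theta_-^2+s\chi\,\vartheta^2\big).
\end{aligned}
\end{equation}
In particular $h_0\geq\frac12|dx|^2$ and $|X_\pm|_{g_0}\leq2\delta|x|$. Fix $0<b<\Lambda$. On the region $\{\mu\geq b/\delta,\ |x|\leq\Lambda/\delta\}$, (\ref{phi}) gives $|\partial^2\alpha_\pm|\leq C(b,\Lambda)\delta^{3/4}$. Hence on this region, for small $\delta$,
\begin{equation}\label{initial}
|Rm(g_0)|\leq\delta^{5/3},\qquad |\hess_{h_0}x|\leq C(b,\Lambda)\,(s\delta+\delta^2).
\end{equation}

By Deruelle's theorem \cite[Theorem 1.3]{D}, there is a unique expanding gradient soliton with nonnegative curvature operator that is asymptotic to this cone. We use it in the following form; see \cite{L1} and \cite[Section 3.1]{CLL}.

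There is a complete Ricci flow $g(t)$, $t>0$, on $M\cong\R^n$, with bounded positive curvature operator at each time. There are a point $o$ and an identification of $M\setminus\{o\}$ with $X\setminus\{0\}$ under which $g(t)\to g_0$ smoothly on compact sets as $t\to0$, and the distance functions converge. The potentials satisfy
\[\hess F_t=\ric+\frac{g(t)}{2t},\qquad \nabla F_t=\frac{r\partial_r}{2t}.\]
By uniqueness, the symmetries of $g_0$ are isometries of every $g(t)$.

Thus $(M,g(t))$ is polar, with $P=\{y_\pm\in\R\}$, and the coordinate $x$ identifies $N$ with $\overline U$. The metrics $g(t)$ decrease in $t$. By (\ref{g0}), the asymptotic volume ratio of $N$ is at least $c$, so the Bishop--Gromov inequality gives
\begin{equation}\label{volume}
\vol B_N(x,\sigma)\geq c\,\sigma^m\qquad\mbox{for all } x,\ \sigma \mbox{ and } t.
\end{equation}

The next proposition ties the curvature scale to the size of the torus.

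\begin{prop}\label{scale}
$R(\cdot,t)\leq C/(\delta t)$.
\end{prop}

\proof By self-similarity we may take $t=1$. Normalize $F=F_1$ so that $R+|\nabla F|^2=F$. Then $Q=R(o)=F(o)$ is the maximum of $R$ and the minimum of $F$. We may assume $Q\geq1$.

At infinity $F/r^2\to1/4$. Also $r\partial_rF=2|\nabla F|^2\leq2F$, so $F/r^2$ is nonincreasing in $r$. Hence $r^2\leq4F$, and $|X_\pm|\leq4\delta\sqrt F$.

Integrate the identity of Lemma \ref{weight} over $\{r\leq L\}$ and let $L\to\infty$. The flux tends to $2^{n-1}\vol(Y,g^s_Y)$, which is at least $c\delta^2$. Put $I(\sigma)=\int_{F\leq\sigma}R$. We obtain
\begin{equation}\label{flux}
c\,\delta^2\leq\int_MR\,F^{-n/2}=\frac n2\int_Q^\infty I(\sigma)\,\sigma^{-n/2-1}d\sigma.
\end{equation}

We estimate $I(\sigma)$ with Lemma \ref{polar}(3). Let $N_\sigma=N\cap\{F\leq\sigma\}$. The quantity $\langle\nabla J,\nabla F\rangle/J$ is the trace of $\hess F$ over the orbit, so it is positive. The boundary term on $\{F=\sigma\}$ therefore has a good sign, and
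\[I(\sigma)\leq C\int_{N_\sigma}JR_h+C\int_{N_\sigma\cap\partial N}|\nabla J|.\]
Here $J\leq|X_+||X_-|\leq16\delta^2\sigma$, and on $A_\pm$ we have $|\nabla J|\leq|X_\mp|\leq4\delta\sqrt\sigma$.

The manifold $P$ and its walls are totally geodesic and tangent to $\nabla F$, and $\hess F\geq g/2$. So in each of them, $\{F\leq\sigma\}$ lies in the intrinsic ball of radius $2\sqrt\sigma$ about $o$. Lemma \ref{known}(3) on $P$ and Bishop's inequality on the walls give
\[I(\sigma)\leq C\delta^2\sigma\cdot\sigma^{(m-2)/2}+C\delta\sqrt\sigma\cdot\sigma^{(m-1)/2}\leq C\delta\,\sigma^{(n-2)/2}.\]
Now (\ref{flux}) gives $\delta^2\leq C\delta/Q$. \qed

Let $\rho_t$ be the distance to $A$ with respect to $g(t)$.

\begin{lem}\label{decay}
$R(x,t)\leq C(\rho_t(x)^{-2}+t^{-1})$.
\end{lem}

\proof Lift the flow to $\inte N\times\R^2$ and put $\sigma=\rho_t(x)/2$. At any time $t'\leq t$ we have $\rho_{t'}(x)\geq2\sigma$. By Lemma \ref{polar}(2), $G$ is then uniformly equivalent to $G(x)$ on $B_N(x,\sigma/2)$. The lifted ball of radius $\sigma$ contains the product of $B_N(x,\sigma/2)$ with a $G(x)$-disc of radius $\sigma/2$. By (\ref{volume}) its volume is at least $c\sigma^n$. Apply Lemma \ref{known}(1). \qed

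From now on
\[T=\frac1{4\delta},\qquad g=g(T),\qquad F=F_T,\qquad \rho=\rho_T.\]
By Proposition \ref{scale}, $g$ has curvature at most $C$. Hamilton's distance estimate \cite[Section 17]{H3} shows that distances decrease at a rate of at most $C(\delta t)^{-1/2}$. Integrating over $(0,T)$, we find a constant $C_1$ such that, on $N$,
\begin{equation}\label{distort}
|x-x'|\leq2d_g(x,x')+C_1/\delta.
\end{equation}
Call $y\in\cC$ {\em deep} if $\mu(y)\geq C_1+3$. By (\ref{distort}), if $y$ is deep then $\rho(y/\delta)\geq1/\delta$ for all small $\delta$.

\begin{prop}\label{static}
For each $\Lambda\geq1$ there is a constant $C_\Lambda$, independent of $s$, such that the following hold for small $\delta$ on $\{|x|\leq\Lambda/\delta,\ \rho\geq4\Lambda\}$:
\begin{gather*}
\mu\geq\frac1{33\Lambda\delta},\qquad R\leq C_\Lambda(\rho^{-2}+\delta^{5/3}),\qquad C_\Lambda^{-1}g_0\leq g\leq g_0,\\
|g-g_0|\leq C_\Lambda(\rho^{-1}+\delta^{2/3}),\qquad |\hess_hx|\leq C_\Lambda(\rho^{-7/4}+\delta^{7/6}+s\delta).
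\end{gather*}
\end{prop}

\proof Fix a point $x$ in this set. For $t\leq T$ we have $|X_\pm|\leq2\Lambda$ and $\rho_t\geq4\Lambda$ at $x$. By Lemma \ref{polar}(4), $\rho_t(x)$ decreases at a rate of at least $1/(8\Lambda)$. Thus
\begin{equation}\label{escape}
\rho_t\geq\rho+\frac{T-t}{8\Lambda}.
\end{equation}

The functions $\alpha_\pm$ are concave. So along the Euclidean segment from $x$ towards the nearest point of $\partial\cC$, each $\delta\alpha_\pm$ has total variation at most $4\Lambda$. By (\ref{g0}), $\rho_0\leq\mu+8\Lambda$. Together with (\ref{escape}), this gives the bound on $\mu$. Consequently (\ref{initial}) holds on the $g_0$-ball about $x$ of radius $r_*=\delta^{-5/6}$.

Fix $t\leq T$ and put $\sigma=\min(\rho_t(x)/2,r_*)$. By Lemma \ref{decay}, $|Rm|\leq C(\sigma^{-2}+1/t')$ on $B_t(x,\sigma)$ at all times $t'\leq t$. If $t\geq\sigma^2$, this gives $|Rm|\leq C\sigma^{-2}$ there for $t'\in[t-\sigma^2/2,t]$. If $t\leq\sigma^2$, Lemma \ref{known}(2) gives the same bound on $B_{t'}(x,\sigma/2)$ for all $t'\in[0,t]$. In either case Shi's local derivative estimate applies \cite[Section 13]{H3}. Since $T\leq r_*^2$, we obtain at $(x,t)$
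\[|Rm|\leq C(\rho_t^{-2}+r_*^{-2}),\qquad|\nabla Rm|\leq C(\rho_t^{-2}+r_*^{-2})(\rho_t^{-1}+t^{-1/2}).\]

By (\ref{escape}), $\int_0^T|Rm|\,dt\leq C_\Lambda(\rho^{-1}+\delta^{2/3})$. This proves the statements about $R$ and $g$. Splitting the next integral at $T/2$, we also find
\[\int_0^T|\nabla Rm|\,dt\leq C_\Lambda(\rho^{-2}+\delta^{1/2}\rho^{-1}+\delta^{7/6})\leq C_\Lambda(\rho^{-7/4}+\delta^{7/6}),\]
where the last step is Young's inequality. This integral controls the difference of the connections of $g$ and $g_0$. As $N$ is totally geodesic at all times, the last estimate follows from (\ref{initial}). \qed

\section{Proof of Theorem \ref{main2}}

We first let $\delta\to0$ with $s$ fixed and describe the steady limits. Then we choose the base points and take $s$ small.

Fix $\Lambda_0\geq1$, and put $\Lambda=\Lambda_0+C_1+1$ and $D=4\Lambda$. Consider a sequence $\delta\to0$ and points $p_\delta\in N$ with
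\[\rho(p_\delta)=D,\qquad |x(p_\delta)|\leq\Lambda_0/\delta.\]
By Proposition \ref{static}, after passing to a subsequence, $\delta x(p_\delta)\to\xi$. The point $\xi$ lies in a compact subset of $\inte\cC$ that depends only on $\Lambda_0$.

The metrics $g$ are complete and noncompact, with positive and uniformly bounded curvature. Their injectivity radii are therefore uniformly bounded below \cite{GM}. By (\ref{distort}), every ball of fixed radius about $p_\delta$ eventually lies in $\{|x|\leq\Lambda/\delta\}$. On such a ball $|\nabla F|\leq4\Lambda$ and $|X_\pm|\leq2\Lambda$. Also $1/(2T)\to0$.

Hence a subsequence converges smoothly and equivariantly to a steady soliton $(\Sigma,g,F,p)$ with bounded $Rm\geq0$. The limit is polar, although one of $A_\pm$ may be empty. Indeed, fixed sets of subgroups converge, because an almost fixed point is close to a fixed point by the center of mass construction. We keep the notation $N,h,G,\rho$ on the limit, where (\ref{volume}) and $|X_\pm|\leq2\Lambda$ still hold.

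By Lemma \ref{polar}(1), the sets $\{\rho\geq D\}$ are convex. So, by Proposition \ref{static}, the maps $x-x(p_\delta)$ subconverge to a Lipschitz map $u:\{\rho\geq D\}\to\R^m$, which is $C^{1,1}$ in the interior. Put
\begin{align*}
h_\xi&=\lambda^2|dx|^2+(1-\lambda^2)\,\langle\xi,dx\rangle^2/|\xi|^2,\\
G_\xi&=\lambda^2\big(\mu_+(\xi)^2d\theta_+^2+\mu_-(\xi)^2d\theta_-^2+s\chi(\xi)\,\vartheta^2\big).
\end{align*}
Since $dx(\nabla F_T)=2\delta x$, we have on $\{\rho>D\}$
\begin{equation}\label{limit}
\begin{gathered}
R\leq C_\Lambda\rho^{-2},\qquad|h-u^*h_\xi|+|G-G_\xi|\leq C_\Lambda\rho^{-1},\\
|\hess u|\leq C_\Lambda\rho^{-7/4},\qquad du(\nabla F)=2\xi.
\end{gathered}
\end{equation}
We extend $u$ to a Lipschitz map on all of $N$.

\begin{lem}\label{cone}
Along a subsequence of any sequence of scales $L\to\infty$, the maps $u/L$ converge to an isometry from the asymptotic cone of $\Sigma$ onto a closed convex cone $Z\subset(\R^m,h_\xi)$ with nonempty interior. Under this isometry,
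\[\rho/L\to\dist(\cdot,\partial Z),\qquad F/L\to h_\xi(2\xi,\cdot).\]
Moreover, for each deep $y$ there is a constant $C(y,\Lambda_0)$ such that
\begin{equation}\label{contain}
\dist(y-\xi,Z)\leq C(y,\Lambda_0)\,s.
\end{equation}
\end{lem}

\proof The orbits have bounded diameter, so $\Sigma$ and $N$ have the same asymptotic cone. It has dimension $m$ by (\ref{volume}).

Fix a deep $y$ and join $p_\delta$ to $y/\delta$ by a shortest geodesic $\gamma$. Its length is at most $C(y,\Lambda_0)/\delta$, so concavity gives $\rho(\gamma(\sigma))\geq D+c'\sigma$ with $c'>0$ independent of $\delta$. In the limit we get a ray along which $\rho$ grows linearly.

Any point at distance $O(L)$ from $p$ can be moved a fraction $\varepsilon$ of the way towards $\gamma(L)$. By concavity it then has $\rho\geq c'\varepsilon L$. Between two points moved in this way, a shortest geodesic stays in $\{\rho\geq c'\varepsilon L\}$. By (\ref{limit}), the velocity of its image under $u$ varies by $O(L^{-3/4})$ and has $h_\xi$-length $1+o(1)$.

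It follows that the limit of $u/L$ preserves distances, and that $F/L$ has the stated limit. The image $Z$ is closed and convex, and it is a cone with vertex $0$.

The limit $\bar\rho$ of $\rho/L$ is concave, nonnegative and not identically zero, so it is positive on $\inte Z$. If $\bar\rho(q)>0$, then geodesics from points approximating $q$ extend in all directions for a length comparable to $L$, so $q\in\inte Z$. Since $\bar\rho$ is the distance to its zero set, $\bar\rho=\dist(\cdot,\partial Z)$.

To prove (\ref{contain}), choose $q\in N$ with $\rho(q)=B$ large, and let $q_\delta\to q$. Join $q_\delta$ to $y/\delta$ by a shortest geodesic $\gamma$, of length $l_\delta$. Below, $C'$ depends only on $n$, $y$ and $\Lambda_0$. For small $\delta$ we have $1-o(1)\leq\delta l_\delta\leq C'$. Along $\gamma$ we have $|x|\leq C'/\delta$ and $\rho\geq B/2+\sigma/C'$. By Proposition \ref{static}, $(x\circ\gamma)'$ varies by at most
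\[C'(B^{-3/4}+s+\delta^{1/6})\]
over the whole of $\gamma$. Its average is $(y-\xi+o(1))/(\delta l_\delta)$. Let $\delta\to0$ and blow down the limit ray. This gives $\dist(y-\xi,Z)\leq C'(B^{-3/4}+s)$. Now let $B\to\infty$. \qed

We fix one such cone $Z$, and put
\[\ell=\min_\pm|X_\pm|_{G_\xi}=\lambda\sqrt{\mu(\xi)^2+s\chi(\xi)}.\]
The next lemma says that all faces of $Z$ move at the speed of a cigar of radius $\ell$.

\begin{lem}\label{speed}
There is a nonempty compact set $\cN\subset\R^m$, depending only on $Z$ and $h_\xi$, with the following properties. Its elements have length one as covectors for $h_\xi$,
\[Z=\{y:\ \langle\nu,y\rangle\geq0\ \mbox{ for all }\nu\in\cN\},\]
and $\ell\,\langle\nu,\xi\rangle=1$ for all $\nu\in\cN$.
\end{lem}

\proof The boundary points of $Z$ that are touched by an interior ball are dense in $\partial Z$, and $Z$ is the intersection of the supporting half-spaces at these points. Let $\cN$ be the closure of the set of their inner unit conormals. It is nonempty because $\bar\rho(0)=0$. It remains to prove the last identity.

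We first check which circle collapses. On the expanding solitons $A_-\subset\{x_0\geq0\}$. A path from a point with $x_0<0$ to $A_-$ meets $\{x_0=0\}$, and reflecting its last part gives a path of the same length to $A_+$. So if $\xi_0<0$, then $\rho=\dist(\cdot,A_+)$ on $\{\rho>D\}\subset\Sigma$, and $|X_+|_{G_\xi}=\ell$. The case $\xi_0>0$ is symmetric. If $\xi_0=0$, both $X_\pm$ have length $\ell$ for $G_\xi$.

Let $\nu$ be the conormal at a point touched by an interior ball. Choose points $q_i\in N$ which converge, after blowing down, to the midpoint of the corresponding radius. By the previous paragraph we may assume that shortest segments $\gamma_i$ from $A$ to $q_i$ start on $A_+$, and that $|X_+|_{G_\xi}=\ell$. The rescaled segments converge to the normal segment. Since $\nabla F$ is tangent to $A_+$, (\ref{limit}) gives
\begin{equation}\label{normal}
2\langle\nu,\xi\rangle=\lim_i\,\langle\nabla F,\gamma_i'\rangle(q_i)=\lim_i\int_{\gamma_i}\ric(\gamma_i',\gamma_i').
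\end{equation}

Let $\Sigma'$ be a smooth limit of $(\Sigma,\gamma_i(0))$, with section $P'$ and quotient $N'$. It contains a ray $\gamma$ starting on $A_+$ with $\rho(\gamma(\sigma))=\sigma$. This ray and its reflection form a line in $P'$. Hence $P'=\R\times B'$, and the wall of $A_+$ is $\{0\}\times B'$. A second wall would have the form $\R\times B''$ and would stay at bounded distance from $\gamma$, which is impossible. Thus $N'=[0,\infty)\times B'$.

The bound $R\leq C_\Lambda\rho^{-2}$ shows that $B'$ is flat, and (\ref{volume}) then shows that $B'=\R^{m-1}$. Lines of $N'$ lift to lines of $\Sigma'$. So $\Sigma'$ is the product of $\R^{m-1}$ with a $3$-manifold, and $\pi_1(\Sigma')=\mathbb Z$. By \cite{CG}, the universal cover splits off one more line. It is therefore the product of $\R^m$ with a simply connected steady surface, which is a plane or a cigar.

The Killing field $X_+$ is bounded and has zeros, and its length tends to $\ell$ along $\gamma$. So the surface is the cigar
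\[d\sigma^2+\ell^2\tanh^2(\sigma/\ell)\,d\theta^2,\]
and $\gamma$ is a radial ray in it. The integral of the Gauss curvature along such a ray is $2/\ell$. By (\ref{limit}), the part of $\gamma_i$ beyond distance $B$ from $A$ contributes at most $C_\Lambda/B$ to (\ref{normal}). Hence the limit in (\ref{normal}) is $2/\ell$. \qed

\begin{lem}\label{algebra}
Let $s_k\to0$, and let $(\xi_k,\cN_k)$ come from limits with $s=s_k$ and a common $\Lambda_0$. Suppose that $\xi_k\to\xi$, and that $\cN_k\to\cN$ in the Hausdorff sense. Then $\mu(\xi)\leq1$. If $\mu(\xi)=1$, then $\cN\subset\{\nu_{\pm,j}\}$.
\end{lem}

\proof Let $\nu\in\cN$. It is a Euclidean unit vector, and $\mu(\xi)\langle\nu,\xi\rangle=1$ by Lemma \ref{speed}. By (\ref{contain}), $\langle\nu,y-\xi\rangle\geq0$ for all deep $y$. Scaling $y$, we see that $\nu\in\cC^*$. Thus $\nu=\sum t_{\pm,j}\nu_{\pm,j}$ with $t_{\pm,j}\geq0$. We have $\sum t_{\pm,j}\geq|\nu|=1$, with equality only if $\nu$ is one of the $\nu_{\pm,j}$. Both claims now follow from
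\[1=\mu(\xi)\langle\nu,\xi\rangle\geq\mu(\xi)^2\sum t_{\pm,j}.\]
\qed

\noindent{\em Proof of Theorem \ref{main2}.} We use two choices of base points. The first gives the inequality opposite to that of Lemma \ref{algebra}, and the second gives the solitons.

Fix a unit vector $z\in\inte\cC^*$, and let $p_\delta$ minimize $\langle z,x\rangle$ on $\{\rho\geq D\}$. Comparison with a deep point shows that $|x(p_\delta)|\leq\Lambda_0/\delta$ for small $\delta$, where $\Lambda_0$ depends on $z$ but not on $D$ or $s$. We take the corresponding value $D=D(z)$. A linear function has no interior minimum, so $\rho(p_\delta)=D$.

In any limit, $\langle z,\cdot\rangle\geq0$ on $Z$. Hence $z$ is a nonnegative combination of elements of $\cN$, and the sum of the coefficients is at least $1-Cs$. By Lemma \ref{speed}, $\langle z,\xi\rangle\geq(1-Cs)/\ell$. By Lemma \ref{algebra}, $\limsup\ell\leq1$ as $s\to0$. Therefore
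\begin{equation}\label{lower}
\liminf_{s\to0}\ \liminf_{\delta\to0}\ \min_{\rho\geq D(z)}\delta\,\langle z,x\rangle\ \geq\ 1.
\end{equation}

Now take $\Lambda_0=(C_1+3)|w|$. The point $(C_1+3)w$ is deep and $\rho(o)=0$. So there is a point $p_\delta$ on the ray $\R_+w$ with $\rho(p_\delta)=D$ and $|x(p_\delta)|\leq\Lambda_0/\delta$. For each small $s$ choose a limit $\Sigma_s$ at these points, with data $\xi_s$, $Z_s$ and $\cN_s$. The group $W$ acts on $\Sigma_s$, and $\cN_s$ is $W$-invariant.

The function $\rho$ is unbounded on $\Sigma_s$. So for each $z$ there are points with $\rho\geq D(z)$ and $\delta x\to\xi_s$. By (\ref{lower}), every limit point $\xi$ of $\xi_s$ as $s\to0$ satisfies $\langle z,\xi\rangle\geq1$. Letting $z$ tend to each $\nu_{\pm,j}$, we get $\mu(\xi)\geq1$.

By Lemma \ref{algebra}, $\mu(\xi)=1$, and so $\xi=w$. The same lemma shows that every Hausdorff limit of $\cN_s$ is a nonempty $W$-invariant subset of $\{\nu_{\pm,j}\}$, hence the whole set. We conclude that, as $s\to0$,
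\begin{equation}\label{converge}
\xi_s\to w,\qquad\cN_s\to\{\nu_{\pm,j}\},\qquad Z_s\to\cC.
\end{equation}
This proves (1). By (\ref{limit}), the orbits converge to $(T^2,G_{\xi_s})$ as $\rho\to\infty$. In this torus the circles meet at the angle $\beta$ given by
\[\cos\beta=\frac{s\chi(\xi_s)}{\mu(\xi_s)^2+s\chi(\xi_s)}.\]
This is positive for small $s$ and tends to $0$, which proves (2). \qed

\section{Proof of Theorem \ref{main1}}

Let $\Sigma=\Sigma_s$, where $s$ is small. We determine the Killing fields of $\Sigma$, and then use them to show that its holonomy group is $SO(n)$.

The flow generated by $\Sigma$ has bounded nonnegative curvature operator. By Hamilton's strong maximum principle \cite{H2}, the image of $Rm$ is parallel, and so it is the holonomy algebra.

\begin{lem}\label{tip}
$\Sigma$ has positive Ricci curvature and is diffeomorphic to $\R^n$, and $F$ has exactly one critical point $o$.
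\end{lem}

\proof By (\ref{volume}), $P$ has Euclidean volume growth. Its soul is therefore a point, and its retract $N$ is simply connected. By the symmetry $x_0\mapsto-x_0$, both $A_+$ and $A_-$ are nonempty, so both circles are contractible. Since $\inte N\times T^2$ has a complement of codimension two, $\Sigma$ is simply connected.

A null vector of $\ric$ is annihilated by the image of $Rm$, so it would give a Euclidean factor. This is impossible, because $Z_s$ contains no line by (\ref{converge}). Hence $\hess F=\ric>0$.

As $w\in\inte\cC^*$, it follows from (\ref{converge}) that $h_{\xi_s}(\xi_s,\cdot)$ is positive on $Z_s\setminus\{0\}$. By Lemma \ref{cone}, $F$ is proper and bounded below. A strictly convex exhaustion has exactly one critical point and gives a diffeomorphism with $\R^n$. \qed

\begin{lem}\label{killing}
The identity component $H$ of the isometry group of $\Sigma$ is $T^2$, and no nonzero Killing field is hypersurface orthogonal.
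\end{lem}

\proof The point $o$ is the unique critical point of $R$, so $H$ fixes $o$ and is compact. By Toponogov's theorem, applied to rays from $o$, $H$ acts continuously on $Z_s$. It acts by linear isometries and preserves $\cN_s$.

By (\ref{converge}), the connected components of $\cN_s$ have small diameter, and $\cN_s$ contains a basis close to a fixed basis of $\R^m$. The image of $H$ thus lies in a small neighborhood of the identity, and so it is trivial.

The asymptotic cone of $\Sigma/H$ is therefore $Z_s$, and $\dim\Sigma/H\geq m$. The principal orbits of $H$ then have dimension at most two, so they are orbits of $T^2$. As $H$ acts effectively on such an orbit, which is a flat torus, $H=T^2$.

Let $V=a_+X_++a_-X_-$ be nonzero and hypersurface orthogonal. We have
\[V^\flat=G(V,X_+)\,d\theta_++G(V,X_-)\,d\theta_-,\]
with coefficients depending only on the point of $N$. The equation $V^\flat\wedge dV^\flat=0$ says that the ratio $[G(V,X_+):G(V,X_-)]$ is constant on $\inte N$.

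By symmetry we may assume $a_-\neq0$. On $A_+\setminus A_-$ the ratio is $[0:1]$, so $G(V,X_+)\equiv0$. Evaluating this on $A_-\setminus A_+$ gives $a_+=0$. Hence $G(X_+,X_-)\equiv0$, which contradicts Theorem \ref{main2}(2). \qed

\begin{lem}\label{holonomy}
$\Sigma$ is irreducible and is not K\"ahler.
\end{lem}

\proof Suppose that the de Rham decomposition has at least two factors. Each factor is a non-flat steady soliton with bounded $Rm\geq0$. By Lemma \ref{known}(1), no factor has Euclidean volume growth. So the asymptotic cone of each factor has smaller dimension than the factor itself.

The group $H=T^2$ is the product of the corresponding groups of the factors. Suppose it acts on a single factor. Since its orbits are bounded, the asymptotic cone of that factor loses at least two dimensions. Then $\dim Z_s\leq n-3$, which is false.

Otherwise there are two everywhere orthogonal Killing fields $V_1$ and $V_2$ that span the Lie algebra of $T^2$. The covector $G(V_1,\cdot)$ then has constant kernel, so $V_1$ is hypersurface orthogonal. This contradicts Lemma \ref{killing}, and $\Sigma$ is irreducible.

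Suppose now that $\Sigma$ is K\"ahler, with complex structure $\mathcal J$. Then $\mathcal J\nabla F$ is a Killing field, so $\mathcal J\nabla F=a_+X_++a_-X_-$. Let $E$ be the constant $R+|\nabla F|^2$. Letting $\rho\to\infty$ in (\ref{limit}), we find
\[E=4|\xi_s|^2\qquad\mbox{and}\qquad E=|a_+X_++a_-X_-|^2_{G_{\xi_s}}\geq\lambda^2\mu(\xi_s)^2(a_+^2+a_-^2).\]

At $o$ the fields $X_\pm$ rotate two orthogonal planes at unit speed. The nonnegative form $\hess F(o)$ has the same singular values as $\nabla(\mathcal J\nabla F)(o)$. Therefore
\[E=R(o)=\Delta F(o)=2(|a_+|+|a_-|).\]
It follows that $E^2\leq8(a_+^2+a_-^2)$, and so $E\leq8\lambda^{-2}\mu(\xi_s)^{-2}$. As $s\to0$, the right side tends to $8$, while $E\to4|w|^2=20(m-1)\geq20$. This is a contradiction for small $s$. \qed

\noindent{\em Proof of Theorem \ref{main1}.} The manifold $\Sigma$ is simply connected, irreducible and not K\"ahler. It is not Einstein either, being noncompact with $\ric>0$. By Berger's classification, its holonomy group is $SO(n)$. The image of $Rm$ is therefore all of $\Lambda^2$, and $Rm>0$.

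Lemmas \ref{tip} and \ref{killing} give the remaining properties. The field $\partial/\partial\theta$ of a warped product $h+a^2d\theta^2$ is a hypersurface orthogonal Killing field, so $\Sigma$ is not $O(2)$-symmetric.

Finally, up to sign and order, $X_\pm$ are the only Killing fields that rotate about a fixed set of codimension two at unit speed. Hence $|\cos\beta|$ is an invariant of the homothety class of $\Sigma$. By Theorem \ref{main2}(2), it takes infinitely many values. \qed

\end{document}
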